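# The diameter of sparse random graphs with arbitrary edge weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study first passage percolation on the supercritical Erdős–Rényi random graph and on the configuration model, with i.i.d. positive edge weights. Our subject is the weighted diameter, the largest minimal weight between two vertices of the giant component. On the Erdős–Rényi graph, and on configuration models with vertices of degree one, we find its asymptotic distribution for *every* weight distribution. No moment, tail or continuity assumption is made on the weights. When all degrees are at least three, we determine the diameter up to a tight error for every weight distribution, and we find its asymptotic distribution when the tail of the weights decays no faster than exponentially. Consequences include explicit limit laws and, for bounded weights, an explicit $\log\log n$ correction. For random weights on these graphs only the first order was known, and only for exponential tails. On the configuration model the results also sharpen what is known for graph distances.

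**MSC subject classification.** 60C05, 05C80, 60K35.

## 1 Introduction

First passage percolation describes transport through a disordered network. Each edge of a graph receives an independent positive weight, read as the time a fluid needs to traverse it, and $T(u,v)$ is the minimal weight of a path from $u$ to $v$. One wants to know how long the fluid takes between typical vertices, and how long it takes in the worst case.

On sparse random graphs the first question has a universal answer. Bhamidi, van der Hofstad and Hooghiemstra treated exponential weights on the configuration model (CM) [4] and on the Erdős–Rényi random graph (ERRG) [5], and later general continuous weights [6]. The typical minimal weight is a multiple of $\log n$ plus a term that converges in distribution. The aim of this paper is to answer the second question to the same precision.

For exponential weights on the ERRG, [5] gives a lower bound on the weighted diameter and conjectures that it is sharp. Amini and Lelarge [1] found the true first-order constant, which is larger, and did the same for the CM. See also [8] for regular graphs and [11] for the complete graph. Extremal distances under general weights are raised as an open problem in [6], and Mountford and Saliba [14] obtained the first order for weights with an exponential tail. For graph distances on the CM the first order is due to Fernholz and Ramachandran [10].

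To our knowledge, finer results are confined to special models: unit weights on random regular graphs (Bollobás and Fernandez de la Vega [7]), unit weights on the ERRG (Riordan and Wormald [15]), and exponential weights on the complete graph (Bhamidi and van der Hofstad [3]). That the diameter should be read off from the lower tail of a martingale limit is an idea we take from [15]. The form of our limit variable comes from [3], and the separation of a slow start from a regular growth phase is used in [1, 8, 15].

Three difficulties have to be overcome.

(a) The diameter is decided by pairs of vertices whose behaviour has probability about $n^{-2}$. We need such probabilities up to a factor $1+o(1)$, which the usual couplings to branching processes do not give.

(b) The weights have no memoryless property, and may be discrete or heavy tailed. We analyse the meeting of two flows by a sequence of small trials, whose success probabilities are matched against a first moment bound.

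(c) Remote vertices occur in clumps. We have to identify units whose extremes are asymptotically independent, whatever the weight distribution.

## 2 Results

Let $D$ be a non-negative integer random variable with all moments finite. Put $p_k=\mathbb P(D=k)$ and $\mu=\mathbb E D$, and define $D^\star$ by $\mathbb P(D^\star=k)=(k+1)p_{k+1}/\mu$. We assume that $\nu=\mathbb E D^\star>1$. The graph $G_n$ is one of the following.

- The CM whose degrees are $n$ i.i.d. copies of $D$, conditioned to have an even sum. If $D$ is always odd, then $n$ is even.
- The ERRG $G_n(\lambda/n)$ with $\lambda>1$. Here $D$ is Poisson with mean $\lambda$.

We say that $G_n$ is of **type I** if $p_1>0$, and of **type II** if $d=\min\{k:p_k>0\}\ge3$. The ERRG is of type I and random regular graphs are of type II. With high probability (**whp**), $G_n$ has a unique giant component, which contains a positive fraction of the vertices [12].

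The weights are i.i.d. copies of a variable $\xi\in(0,\infty)$ with distribution function $F$, and $\bar F=1-F$. We write $\mathrm{Diam}_n$ for the maximum of $T(u,v)$ over the giant component. Define $\alpha>0$ by $\nu\,\mathbb E e^{-\alpha\xi}=1$, and put $\bar m=\nu\,\mathbb E[\xi e^{-\alpha\xi}]$. Let $\mathbb T$ be the closed subgroup of $\mathbb R$ generated by the support of $F$, and set
$$\kappa=\frac1{\mu\nu\bar m\alpha}\ \text{ if }\mathbb T=\mathbb R,\qquad \kappa=\frac{\varsigma}{\mu\nu\bar m(1-e^{-\alpha\varsigma})}\ \text{ if }\mathbb T=\varsigma\mathbb Z .$$

A *branch* is the following random tree. It starts from one half-edge with label $0$. A half-edge with label $s$ is completed to an edge of weight $\xi$, whose far endpoint has $D^\star$ further half-edges with label $s+\xi$. All these choices are independent. Let
$$Z=\lim_{k\to\infty}\ \sum_{f\text{ in generation }k}e^{-\alpha s_f},\qquad B=-\alpha^{-1}\log Z,$$
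where $s_f$ is the label of the half-edge $f$. The martingale limit $Z$ has mean one and finite moments of all orders, and it is a.s. positive exactly when the branch is infinite [13].

Now join $D$ independent branches at a root, and let $W$ be the sum of their limits. Let $R$ be the largest distance from the root to a vertex of a finite branch, with $R=0$ if there is none. The *depth* of the root is
$$Y=\begin{cases}R-\alpha^{-1}\log W&\text{if at least two branches are infinite,}\\-\infty&\text{otherwise.}\end{cases}$$
Put $Q(x)=\mathbb P(Y>x)$. With $Y_1,\dots,Y_n$ i.i.d. copies of $Y$ and independent $\mathrm{Exp}(1)$ variables $E_{ij}$, define
$$\Xi_n=\frac1\alpha\log\frac n\kappa+\max_{i<j}\Big(Y_i+Y_j+\frac1\alpha\log E_{ij}\Big).$$

**Theorem 2.1 (Asymptotic distribution of the diameter).** *Let $G_n$ be of type I and let $F$ be arbitrary. Alternatively, let $G_n$ be of type II and assume that $\bar F(x+1)\ge c\bar F(x)$ for some $c>0$ and all $x$. Then*
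$$\sup_{t\in\mathbb T}\big|\mathbb P(\mathrm{Diam}_n\le t)-\mathbb P(\Xi_n\le t)\big|\to0 .$$

Here only the few deepest vertices matter. For lighter tails in type II, a growing number of vertices can compete.

**Theorem 2.2 (Minimal degree at least three).** *Let $G_n$ be of type II and let $F$ be arbitrary. Then $G_n$ can be coupled with the order statistics $Y_{(1)}\ge\dots\ge Y_{(n)}$ of $Y_1,\dots,Y_n$ so that*
$$\mathrm{Diam}_n=\frac{\log n}\alpha+Y_{(1)}+\max_{2\le j\le n}\Big(Y_{(j)}+\frac{\log\log j}\alpha\Big)+O_{\mathbb P}(1).$$

Let us evaluate these expressions. In type I, let $\eta\in(0,1)$ be the probability that a branch is finite, and let $\nu_*=\mathbb E[D^\star\eta^{D^\star-1}]\in(0,1)$.

**Corollary 2.3 (Limit law).** *Assume one of the following.*

(i) *$G_n$ is of type I, and some $\theta>0$ satisfies $\nu_*\mathbb Ee^{\theta\xi}=1$ and $\mathbb E[\xi e^{\theta\xi}]<\infty$.*

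(ii) *$G_n$ is of type II, and $\bar F(x)\sim c\,e^{-\theta x/d}$ for some $c,\theta>0$.*

*If $\mathbb T=\mathbb R$, then $Q(x)\sim C_*e^{-\theta x}$ for some $C_*\in(0,\infty)$, and*
$$\mathrm{Diam}_n-\frac1\alpha\log\frac n\kappa-\frac2\theta\log(C_*n)\ \xrightarrow{\,d\,}\ \max_{i<j}\Big(y_i+y_j+\frac1\alpha\log E_{ij}\Big),$$
*where $(y_i)$ is a Poisson process on $\mathbb R$ with intensity $\theta e^{-\theta y}dy$. If (i) holds and $\mathbb T\ne\mathbb R$, then $\mathrm{Diam}_n=(1/\alpha+2/\theta)\log n+O_{\mathbb P}(1)$.*

For exponential weights on the ERRG, $\alpha=\lambda-1$, $\kappa^{-1}=\lambda(\lambda-1)$ and $\theta=1-\mu_\lambda$, where $\mu_\lambda<1$ solves $\mu_\lambda e^{-\mu_\lambda}=\lambda e^{-\lambda}$.

**Corollary 2.4 (Bounded weights).** *Let $G_n$ be of type II. Assume that $\xi\le b$ and that $\mathbb P(\xi>b-s)\ge cs^\gamma$ for some $c,\gamma>0$ and all $s\in(0,1)$. Then*
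$$\mathrm{Diam}_n=\frac{\log n}\alpha+\Big(\frac{2b}{\log(d-1)}-\frac1\alpha\Big)\log\log n+O_{\mathbb P}(1).$$

**Remark 2.5 (Scope).** Taking $\xi=1$ gives $\alpha=\log\nu$, and the results then describe the ordinary diameter of the CM. They extend [7] and the fixed-$\lambda$ case of [15] to general degrees. We do not treat minimal degree exactly two, nor the conjecture of [5] on the maximal hopcount.

## 3 Setting the stage for the proofs

Let fluid flow out of $u$ and $v$. After an initial period the two wetted sets grow like $W_ue^{\alpha t}$ and $W_ve^{\alpha t}$. The number of paths of weight at most $t$ between them is then roughly Poisson with mean $\kappa W_uW_ve^{\alpha t}/n$. Hence $T(u,v)\approx\alpha^{-1}\log(nE/(\kappa W_uW_v))$ with $E$ exponential. Adding the heights of the trees that hang from $u$ and $v$ gives one term of $\Xi_n$.

The remainder of the paper is organized as follows.

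1. Section 3.1 collects estimates for branches.
2. Section 4.1 compares neighbourhoods in $G_n$ with trees, up to a small relative error.
3. Section 4.2 analyses the connection time, and Section 4.3 deduces a bound valid for all pairs.
4. Section 4.4 shows that the deepest vertices form a Poisson process and determine the diameter.
5. Section 5 proves the main results.

A quantity is *negligible* if it is $O(n^{-k})$ for every $k$. An event holds *with overwhelming probability* (**w.o.p.**) if its complement has negligible probability. Fix
$$\varepsilon=10^{-3},\qquad N=\lceil n^\varepsilon\rceil,$$
and an integer sequence $\log n\le\Delta=n^{o(1)}$ for which $\mathbb E[D^2;D>\Delta]$ is negligible. Constants $c,C>0$ may change from line to line.

### 3.1 Asymptotics for the branching process

Let $S_k$ be a sum of $k$ independent weights, and put $m(t)=\sum_{k\ge1}\nu^{k-1}\mathbb P(S_k\le t)$. The renewal theorem [9], applied to the probability measure $\nu e^{-\alpha s}dF(s)$, gives
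$$m(t)\le Ce^{\alpha t}\ \text{ for all }t,\qquad m(t)\sim\mu\kappa e^{\alpha t}\ \text{ as }t\to\infty\text{ in }\mathbb T.\tag{3.1}$$
In particular $m(t)\ge ce^{\alpha t}$ for large $t$. Let $\mathcal N(t)$ count the half-edges of a branch with label at most $t$. Then $\mathbb E\mathcal N(t)\le Ce^{\alpha t}$. Splitting pairs of half-edges at their last common ancestor gives
$$\mathbb E\,\mathcal N(t)^2\le Ce^{2\alpha t}\sum_{k\ge0}\big(\nu\,\mathbb Ee^{-2\alpha\xi}\big)^k\le Ce^{2\alpha t}.\tag{3.2}$$

We *explore* a branch as follows. Initially its first half-edge is active. In each step we process the active half-edge of smallest label, breaking ties by order of creation. We reveal its weight and the degree of its far endpoint, whose other half-edges become active. We stop after $N$ steps, or earlier if nothing is active.

The branch is *long* if active half-edges remain, and *short* otherwise. For a long branch, let $\tau$ be the last label processed, and put
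$$V=\sum_{f\text{ active}}e^{-\alpha s_f},\qquad \hat B=-\alpha^{-1}\log V.$$
Fix $w_0$ with $\nu F(w_0)>1$.

**Lemma 3.1 (Long branches).** *W.o.p. the explored degrees are at most $\Delta$, and the branch is either short or satisfies the following.*

(a) *There are at most $2\nu N$ active half-edges. All have label at least $\tau$, and at least $cN$ have label at most $\tau+w_0$.*

(b) *$|B-\hat B|\le n^{-\varepsilon/4}$. In particular, the branch is infinite.*

**Proof.** The steps reveal i.i.d. pairs $(D_i^\star,\xi_i)$, and w.o.p. $D^\star_i<\Delta$ for all $i\le N$. By Hoeffding's inequality, w.o.p.
$$\sum_{i\le N}D_i^\star\le2\nu N\quad\text{and}\quad\sum_{i\le N}D_i^\star1_{\{\xi_i\le w_0\}}\ge(1+c)N.$$
The half-edges counted in the second sum have label at most $\tau+w_0$, and at most $N$ of them have been processed. This proves (a).

Given an exploration satisfying (a), $Z/V$ is a weighted average of independent copies of $Z$, with weights $O(1/N)$. Its centred moment of order $2p$ is therefore $O(N^{-p})$ for every $p$. This proves (b). ∎

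The *history* $H$ of a root is the record of the explorations of all its branches. The root is a *site* if at least two branches are long. For a site we define $\hat Y=\hat R-\alpha^{-1}\log\sum V$, where the sum is over the long branches and $\hat R$ is the largest height of a short branch. For other roots, $\hat Y=-\infty$. By Lemma 3.1,
$$\text{w.o.p.}\qquad Y=\hat Y=-\infty\quad\text{or}\quad|Y-\hat Y|\le n^{-\varepsilon/4}.\tag{3.3}$$

We next estimate tails. Put $q(x)=\mathbb P(x<B<\infty)$. Let $r(x)$ be the probability that a branch is finite with height greater than $x$. Let $q_2(x)$ be the probability that, of two independent branches, the first is finite, the second is infinite, and the height of the first plus the value $B$ of the second exceeds $x$.

**Lemma 3.2 (Tails of the depth).**

(a) *In type I, the function $G(x)=\sum_{k\ge1}\nu_*^k\,\mathbb P(S_k>x)$ satisfies, for all real $x$,*
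$$G(x+1)\ge cG(x),\qquad G(x)^2\le CG(2x)^{0.9},$$
$$r\asymp G,\qquad q+q_2\le CG^{0.9},\qquad Q\ge cG .$$

(b) *In type II, $p_d\,q(x+\alpha^{-1}\log d)^d\le Q(x)\le q(x)^d$.*

(c) *Under the assumptions of Theorem 2.1, $Q(x+1)\ge cQ(x)$ for all $x$.*

**Proof.** (a) The first bound follows by iterating $G(x+a)\ge\nu_*\mathbb P(\xi\ge a)G(x)$ for a small $a>0$. For $\rho<\nu_*^{0.9}$, Hölder's inequality gives
$$\sum_kk\rho^k\,\mathbb P(S_k>x)\le CG(x)^{0.9}.\tag{3.4}$$
Since $G(x)^2\le\sum_kk\nu_*^k\mathbb P(S_k>2x)$, the second bound follows.

A branch conditioned to be finite is a Galton–Watson tree with mean $\nu_*$ and finite variance. Its $k$th generation has $\nu_*^{k-1}$ edges on average, and it has exactly $k$ generations with probability at least $c\nu_*^k$ [2]. The weights are independent of the tree, so $r\asymp G$.

Now condition a branch to be infinite, and let $\bar q$ be the tail of $B$. We have $B=\xi+B'$ with $B'$ independent of $\xi$. With probability $\nu_*$ exactly one child branch is infinite, and $B'$ is a copy of $B$. Otherwise $B'$ is at most the minimum of two independent copies. Thus $\mathbb P(B'>y)\le\nu_*\bar q(y)+\bar q(y)^2$.

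Given $\rho\in(\nu_*,1)$, choose $y_0$ with $\bar q(y_0)\le\rho-\nu_*$. Then $\bar q(x)\le\rho\,\mathbb E\bar q(x-\xi)+\mathbb P(\xi>x-y_0)$, and iteration yields
$$\bar q(x)\le\sum_{k\ge1}\rho^{k-1}\mathbb P(S_k>x-y_0).\tag{3.5}$$
This also holds in type II, with $\nu_*=0$. Together with $r\le CG$ it shows that $q$ and $q_2$ are at most $C\sum_kk\rho^k\mathbb P(S_k>x-y_0)$. Now apply (3.4).

Finally, some $k\ge3$ has $p_k>0$. Considering a root with one finite and $k-1$ infinite branches gives $Q(x)\ge c\,r(x+C)\ge cG(x)$.

(b) This follows from $\min_iB_i-\alpha^{-1}\log D\le Y\le\min_iB_i$.

(c) In type II, $q(x)=\mathbb E\bar F(x-B')$, so $q(x+1)\ge cq(x)$ and (b) applies.

In type I, write $Q=Q_1+Q_0$ according to whether or not the root has a finite branch. We have $r(x+1)\ge cr(x)$. This inequality passes, with the same constant, to the tail of the maximum of any positive number of heights. Hence $Q_1(x+1)\ge cQ_1(x)$. Moreover $Q_0\le Cq^2\le CG\le CQ_1$. ∎

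## 4 Branching process trees and their embedding in the graph

### 4.1 Regions

We first write the ERRG as a CM. Define $\lambda_n$ by $1-e^{-\lambda_n/n}=\lambda/n$, and place a Poisson$(n\lambda_n/2)$ number of edges with independent uniform endpoints. Given its degrees, this multigraph is a CM. Deleting loops and keeping the lightest of parallel edges changes no distance. It produces $G_n(\lambda/n)$ with i.i.d. weights whose density with respect to $F$ is uniformly $1+O(1/n)$. On $O(n)$ edges this amounts to $O(n^{-1/2})$ in total variation. We may therefore work with the multigraph.

Let $\mathcal G$ be the event that all degrees $d_i$ are at most $\Delta$ and that $|\#\{i:d_i=k\}-np_k|\le n^{2/3}$ for all $k$. It holds **whp**, and *all events below are tacitly intersected with it*. On $\mathcal G$,
$$L_n:=\sum_id_i=\mu n+O(n^{2/3+o(1)}),\qquad\sum_id_i(d_i-1)=\mu\nu n+O(n^{2/3+o(1)}).$$
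Uniformly in $l\le n^{1/10}$ and $k_1,\dots,k_l\le\Delta$,
$$\mathbb P(d_1=k_1,\dots,d_l=k_l,\ \mathcal G)=(1+o(1))\prod_ip_{k_i}.\tag{4.1}$$
For i.i.d. degrees this is immediate. For the ERRG, given $L_n$, the probability of these degrees is
$$\frac{L_n!}{(L_n-s)!\prod k_i!}\,n^{-s}(1-l/n)^{L_n-s},\qquad s=\sum k_i.$$
This equals $(1+o(1))\prod p_{k_i}$ for every $L_n$ allowed by $\mathcal G$. In both models the remaining degrees satisfy $\mathcal G$ with conditional probability $1-o(1)$.

We reveal the graph step by step. A vertex is *touched* once its degree has been revealed, and a half-edge is *free* if its partner has not been revealed. A *step* pairs a free half-edge at a touched vertex and reveals the weight of the resulting edge. It is a *collision* if the partner belongs to a vertex that is already touched.

**Lemma 4.1 (Comparison with trees).** *Consider an exploration that starts from boundedly many given vertices and makes $O(\Delta N)$ steps. Forget the names of the other vertices.*

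(a) *An outcome with degrees at most $\Delta$ and with $j$ collisions has probability $(1+o(1))(\mu n)^{-j}$ times a product of the following factors: $p_k$ for a starting vertex of degree $k$, $\mathbb P(D^\star=k-1)$ for any other touched vertex of degree $k$, and $dF$ for each weight.*

(b) *Given the degrees and the past, the next $O(\Delta N)$ steps contain at least $j$ collisions with probability at most $n^{-(1-3\varepsilon)j}$.*

**Proof.** A newly touched vertex of degree $k$ can be named in $n-O(\Delta N)$ ways and entered through $k$ half-edges. Each prescribed pairing has probability $(1+O(n^{-1/4}))/(\mu n)$. With (4.1) this gives (a). Each step is a collision with probability $O(\Delta^2N/n)$, which gives (b). ∎

For a half-edge $h$ at a vertex $u$, run the exploration of Section 3.1 from $h$. The other half-edges of $u$ are not processed, and a collision activates nothing. We call this branch long or short only if its exploration has no collision. A short branch is thus a pendant tree.

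The *region* of $u$ consists of $u$ and all edges found by these $d_u$ explorations, each run without regard to the others. Let $\hat R_u$ be the largest height of a short branch of $u$. We call $u$ *cyclic* if its region contains a cycle. Otherwise $u$ has a history $H_u$, which determines $\hat Y_u$ and whether $u$ is a site.

Two vertices *overlap* if their regions share a vertex. A tuple of non-cyclic vertices is *separated* if no two of them overlap. By Lemma 4.1(a), for fixed $k$ and $0\le\varphi\le1$,
$$\mathbb E\sum_{(u_1,\dots,u_k)\text{ separated}}\varphi(H_{u_1},\dots,H_{u_k})=(1+o(1))\,n^k\,\mathbb E\varphi(H_1,\dots,H_k)+\text{negligible},\tag{4.2}$$
where the $H_i$ are independent tree histories.

Lemmas 3.1 and 4.1(a) also show that, w.o.p., every long branch in $G_n$ satisfies Lemma 3.1(a), and no half-edge leads to a pendant tree with between $N+1$ and $\Delta N$ edges. We discard the exceptional outcomes from now on.

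### 4.2 The connection time

Condition on the degrees and on an exploration of $O(\Delta N)$ steps. A *source* is a set $A$ of at most $\Delta^2N$ free half-edges at touched vertices, with labels $s_h$, such that
$$V(A):=\sum_{h\in A}e^{-\alpha s_h}\ge\frac N\Delta\max_{h\in A}e^{-\alpha s_h}.$$
Let $A_1,\dots,A_k$ be disjoint sources, with $k$ fixed. Let $\mathcal S$ be a set of pairs $i<j$, with thresholds $t_{ij}$ satisfying $V(A_i)V(A_j)e^{\alpha t_{ij}}\le n(\log n)^2$.

A *link* is a path of unrevealed edges, with untouched interior vertices, that leaves through some $h\in A_j$ and arrives through some $g\in A_i$, where $(i,j)\in\mathcal S$. Its weight must be at most $t_{ij}-s_g-s_h$. A *weak link* is defined in the same way, except that it may also jump between touched vertices at no cost, any number of times. Put
$$\Lambda=\frac1{\mu n}\sum_{(i,j)\in\mathcal S}\ \sum_{g\in A_i,\,h\in A_j}m(t_{ij}-s_g-s_h).$$

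**Proposition 4.2 (Poisson approximation for links).**

(a) *The probability that there is no link is at most $e^{1-\Lambda}$ plus a negligible term.*

(b) *The probabilities that there is no link, and that there is no weak link, are both $e^{-\Lambda}+O(n^{-\varepsilon/5})$.*

**Proof.** By (3.1), $\Lambda=O((\log n)^2)$. By the definition of a source,
$$e^{\alpha(t_{ij}-s_g-s_h)}\le n^{1-2\varepsilon+o(1)}.\tag{4.3}$$
Hence any one source half-edge contributes at most $n^{-\varepsilon+o(1)}$ to $\Lambda$.

*Step 1: the first moment.* Choose $\beta$ with $4\nu\mathbb Ee^{-\beta\xi}\le1/2$. By Markov's inequality there is $l_0=O(\log n)$ such that $\sum_{l>l_0}(4\nu)^l\,\mathbb P(S_l\le\alpha^{-1}\log n)\le n^{-10}$.

A weak link with $l$ edges has $l-1$ junctions. Each can be chosen in at most $\mu\nu n+O(n^{2/3+o(1)})$ ways, jumps included. If $L$ half-edges are free, then $l$ given disjoint pairs are edges with probability $1/((L-1)(L-3)\cdots(L-2l+1))$. This is at most $(3/L)^l$ for all $l$, and it equals $(1+O(n^{-1/4}))(\mu n)^{-l}$ for $l\le l_0$. So the number $\mathcal L$ of weak links satisfies
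$$\mathbb E\mathcal L\le\Lambda+O(n^{-1/5}).\tag{4.4}$$

*Step 2: trials.* We run one trial from each $h\in A_j$, taking $j=k,k-1,\dots,2$ in turn. Its *targets* are the half-edges $g\in A_i$, $(i,j)\in\mathcal S$, that are still free. If $h$ itself is no longer free, the trial fails. Each trial will make at most $n^{1-3\varepsilon/2}$ steps, so at most $n^{1-\varepsilon/2+o(1)}$ vertices are ever touched.

Define $D^\circ$ by $\mathbb P(D^\circ=a)=(\mathbb P(D^\star=a)-n^{-\varepsilon/3})_+$ for $1\le a<\Delta$, with the remaining mass at zero. Then $\mathbb ED^\circ=\nu-O(n^{-\varepsilon/3+o(1)})$. For $a\ge1$, any step leads to an untouched vertex with $a$ further half-edges with conditional probability at least $\mathbb P(D^\circ=a)$.

We can therefore attach to each step a copy of $D^\circ$, independent of the past, such that the step has this outcome whenever the copy equals $a\ge1$. We keep the new half-edges only in that case. The kept half-edges form part of a branch with offspring $D^\circ$, started at label $s_h$. If the trial halts early, we complete this branch with independent randomness.

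Call a half-edge of this branch *eligible* if its generation is less than $l_0$ and its label is at most the largest of the numbers $t_{ij}-s_g$, for $g$ a target. The trial processes the eligible half-edges in depth-first order, so at most $\Delta l_0$ are waiting at any time. It *halts* if a partner is a source half-edge or a waiting half-edge, or if the step limit is reached. It *succeeds* if it halts by completing a link.

By (3.2) and (4.3), the number of eligible half-edges has $L^2$ norm at most $n^{1-2\varepsilon+o(1)}$. Markov's inequality and a union bound over the steps give
$$\mathbb P(\text{the trial halts}\mid\text{past})\le n^{-\varepsilon/2+o(1)}.\tag{4.5}$$

When $f$ is processed, it completes a link with conditional probability at least $L_n^{-1}\sum_gF(t_{ij}-s_g-s_f)$, the sum being over the targets. Let $I$ be the sum of these quantities over all eligible $f$. Then $\|I\|_2\le n^{-\varepsilon+o(1)}$. By Cauchy–Schwarz, the conditional success probability $\pi_h$ satisfies
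$$\pi_h\ge\mathbb EI-\mathbb E[I;\text{ the trial halts}]\ge\mathbb EI-n^{-5\varepsilon/4+o(1)}.$$

Let $\Lambda_h$ be the part of $\Lambda$ in which $h$ is the starting half-edge. If $h$ and all its potential targets are free, then $\mathbb EI\ge(1-n^{-\varepsilon/4})\Lambda_h-n^{-9}$. There are at most $n^{\varepsilon+o(1)}$ trials, and each uses at most one source half-edge as a partner. By (4.5), w.o.p. at most $n^{2\varepsilon/3}$ source half-edges are used in this way. Together they contribute at most $n^{-\varepsilon/3+o(1)}$ to $\Lambda$. Consequently,
$$\text{w.o.p.}\qquad\sum_h(\Lambda_h-\pi_h)_+\le n^{-\varepsilon/5}.\tag{4.6}$$

*Step 3: conclusion.* The process $1_{\{\text{no success so far}\}}\exp(\sum\pi_h)$, with the sum over completed trials, is a supermartingale. With (4.6) this proves (a).

Let $\mathcal L'$ be the number of successes. It is at most the number of links, which is at most $\mathcal L$. Since $\mathbb E\mathcal L'=\sum_h\mathbb E\pi_h$, (4.4) and (4.6) give
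$$\mathbb E(\mathcal L-\mathcal L')=O(n^{-\varepsilon/5}),\qquad\sum_h\mathbb E|\pi_h-\Lambda_h|=O(n^{-\varepsilon/5}).$$
By the second estimate, the successes can be coupled with independent Bernoulli$(\Lambda_h)$ variables. So $\mathbb P(\mathcal L'=0)=\prod_h(1-\Lambda_h)+O(n^{-\varepsilon/5})=e^{-\Lambda}+O(n^{-\varepsilon/5})$. The first estimate now proves (b). ∎

We apply this after revealing the regions of a separated tuple of sites. By Lemma 3.1(a), the active half-edges of a site $u$ form a source $A_u$. A link between $A_u$ and $A_v$ with threshold $t$ implies $T(u,v)\le t$. Conversely, if $T(u,v)\le t$, then the unrevealed edges of a geodesic form a weak link.

For $t\in\mathbb T$, (3.1) shows that the contribution of $(u,v)$ to $\Lambda$ is
$$(\kappa+o(1))V(A_u)V(A_v)e^{\alpha t}/n+o(1).$$
Here we used that the terms with $e^{\alpha(t-s_g-s_h)}\le\sqrt n$ contribute $o(1)$ to both expressions. Define $\Gamma_{uv}$ by
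$$T^+(u,v):=\hat R_u+\hat R_v+T(u,v)=\hat Y_u+\hat Y_v+\alpha^{-1}\log(n/\kappa)+\Gamma_{uv}.$$
Given the regions, Proposition 4.2 yields, for $g\ge0$,
$$\mathbb P(\Gamma_{uv}>g)\le Ce^{-ce^{\alpha g}}+\text{negligible},\qquad\mathbb P(\Gamma_{uv}<-g)\le Ce^{-\alpha g}+o(1).\tag{4.7}$$
By inclusion–exclusion it also yields, for any set of pairs from the tuple and uniformly in $t\in\mathbb T$,
$$\mathbb P\big(T^+(u,v)\le t\text{ for all these pairs}\big)=\prod_{\{u,v\}}\Big(1-\exp\Big(-\frac\kappa ne^{\alpha(t-\hat Y_u-\hat Y_v)}\Big)\Big)+o(1).\tag{4.8}$$
Thresholds too large for Proposition 4.2 are covered by monotonicity.

### 4.3 A bound for all pairs

Let $\tau_u$ be the smallest $s$ such that at least $N$ edges have an endpoint within distance $s$ of $u$. Put $\rho_u=\tau_u-\alpha^{-1}\log N$. By Lemma 3.1(a),
$$\rho_u\le\hat B_h+C\qquad\text{for every long branch }h\text{ of }u.\tag{4.9}$$

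**Lemma 4.3 (Uniform upper bound).** ***Whp**, all $u,v$ in components with at least $N$ edges satisfy*
$$T(u,v)\le\rho_u+\rho_v+\alpha^{-1}\log(n\log n)+C.$$
*In particular, the giant is the only such component.*

**Proof.** Make $\lfloor N/2\rfloor$ steps, each time pairing a free half-edge that is closest to $u$ in the revealed graph. Then make $\lfloor N/2\rfloor$ further steps in the same way from $v$. Let $s$ and $s'$ be the largest distances processed in the two stages. Before each step fewer than $N$ edges have been revealed, so $s\le\tau_u$ and $s'\le\tau_v$.

W.o.p. there are at most $\Delta$ collisions. Azuma's inequality shows, as in Lemma 3.1, that w.o.p. each stage ends with at least $cN$ free half-edges which it created through edges of weight at most $w_0$. These are within distance $s+w_0$ of $u$ and $s'+w_0$ of $v$, respectively.

If the second stage processes one of those left by the first, then $T(u,v)\le s+s'+w_0$ and we are done. Otherwise we obtain two disjoint sources of size $\lceil cN/2\rceil$, with labels $s+w_0$ and $s'+w_0$. Apply Proposition 4.2(a) with
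$$t=s+s'+2w_0+\alpha^{-1}\log(CN^{-2}n\log n).$$
For large $C$ we have $\Lambda\ge3\log n$, so a union bound over $u,v$ finishes the proof. ∎

### 4.4 Deep vertices

We give each history a *score* $\sigma$ and fix a level $x_*$. A non-cyclic vertex is *deep* if $\sigma_u>x_*$.

In type I, let $\sigma=\hat Y$, and let $x_*$ be the smallest $x$ with $\mathbb P(\sigma>x)\le n^{-4/5}$. By (3.3) and Lemma 3.2(c), both $\mathbb P(\sigma>x_*)$ and $Q(x_*)$ are of order $n^{-4/5}$.

In type II, attach an independent uniform variable $U_h\in(0,1)$ to each half-edge, and regard it as part of the history. Let $\sigma=\min_h(\hat B_h+U_h)$, the minimum being over the half-edges at the root. The $U_h$ only serve to make the law of $\sigma$ continuous. Define $x(j)$ by $n\mathbb P(\sigma>x(j))=j$. Let $J$ be the largest power of two not exceeding $n^{1/5}$, and put $x_*=x(J)$.

In type II, $\tilde q=\mathbb P(\hat B+U>x_*)$ satisfies $p_d\tilde q^{\,d}\le n^{-4/5}$. So $n\tilde q^{\,2d}\to0$, and **whp** every deep vertex has degree at most $2d$. Thus in both types, **whp**,
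$$\hat Y_u\le\sigma_u\le\hat Y_u+C\qquad\text{for all deep }u.\tag{4.10}$$
The same holds for $n$ independent trees.

In the next two statements, $\mathcal H$ is a set of deep histories with $n\mathbb P(H\in\mathcal H)=O(1)$, and $\Pi$ is the set of vertices whose history lies in $\mathcal H$.

**Lemma 4.4 (No clumping).** *Fix $l\ge0$. Consider tuples $(u_1,\dots,u_l,v,v')$ of distinct deep vertices with $u_i\in\Pi$, in which $v$ and $v'$ overlap and no other two do. Their expected number is $O(n^{-1/20})$.*

**Proof.** We reveal the regions of the $u_i$ first. By Lemma 4.1(a) they contribute a bounded factor to the estimates below.

Suppose that the union of the regions of $v$ and $v'$ contains a cycle. Reveal the region of $v$; there are $O(n^{1/5})$ deep $v$ on average. If $v'$ is now touched, one collision is still needed. If it is untouched, two are needed. This case contributes $O(n^{1/5}n^{-1+7\varepsilon})$.

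Suppose instead that the union is a tree. Let $h$ and $h'$ be the half-edges at $v$ and $v'$ on the path between them, and call the other branches of $v$ and $v'$ *outward*. The outward branches are disjoint and free of collisions. Reveal them first. The explorations from $h$ and $h'$ must then produce a collision. So this case contributes at most
$$Cn^2\Delta^2\,\pi^2\,n^{-1+3\varepsilon},$$
where $\pi$ bounds the probability that the outward branches of one tree are compatible with its root being deep.

In type II we can take $\pi=\tilde q^{\,d-1}$, so $\pi^2\le Cn^{-16/15}$.

In type I the branch $h$ is long. Otherwise it would be a pendant tree containing $v'$, and $v'$ could not be a site. Hence $\hat R_v$ is determined by the outward branches. At least one of these is long, and $\hat Y_v\le\hat R_v+\hat B$ for that branch. By Lemmas 3.1 and 3.2 we can take $\pi=C\Delta^2(q+q_2)(x_*-1)\le n^{-0.72+o(1)}$.

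In both types the contribution is $O(n^{-1/15+4\varepsilon})$. ∎

We compare $G_n$ with the *independent model*. This consists of $n$ independent tree histories, with
$$T^+(i,j)=\hat Y_i+\hat Y_j+\alpha^{-1}\log(nE_{ij}/\kappa).$$
It satisfies (4.2), (4.7) and (4.8), with all tuples of distinct indices regarded as separated.

**Proposition 4.5 (Poisson approximation for deep vertices).** *The collection of histories of $\Pi$ is within $o(1)$, in total variation, of its counterpart in the independent model. The distribution functions of $\max_{u\ne v\in\Pi}T^+(u,v)$ in the two models differ by $o(1)$, uniformly on $\mathbb T$.*

**Proof.** Let $\mathcal B$ be the event that two deep vertices overlap. It has probability $o(1)$ by Lemma 4.4. We claim that, for fixed $k$, the expected number of separated $k$-tuples in $\Pi$, counted on $\mathcal B$, is $o(1)$. On $\mathcal B$, one of the following holds for such a tuple:

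- there are two overlapping deep vertices that overlap none of its members;
- a further deep vertex overlaps exactly one member;
- a further vertex overlaps two members.

Lemma 4.4 handles the first two cases. In the third, reveal the regions of the tuple. The further vertex is either touched and needs one collision, or untouched and needs two. The expected number of such vertices is $O(n^{-1+7\varepsilon})$. This proves the claim.

Fix $k$. Say that a $k$-tuple has property $\mathcal E$ if its histories lie in a prescribed symmetric set and $T^+\le t$ for all its pairs, where $t\in\mathbb T\cup\{\infty\}$. Let $M_l$ count the separated $(k+l)$-tuples in $\Pi$ whose first $k$ entries have property $\mathcal E$. Outside $\mathcal B$, Bonferroni's inequalities bound the indicator of $\{|\Pi|=k,\ \Pi\text{ has property }\mathcal E\}$ from above and below by the partial sums of
$$\sum_l\frac{(-1)^lM_l}{k!\,l!}.$$
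By (4.2) and (4.8), $\mathbb EM_l$ is the same in both models up to $o(1)$, and it is at most $C^{k+l}+o(1)$. By the claim, restricting to the complement of $\mathcal B$ changes it by $o(1)$. All errors are uniform in $\mathcal E$. Since $\mathbb E|\Pi|$ is bounded, we may sum over $k$. ∎

Let $\sigma_{(1)}\ge\sigma_{(2)}\ge\cdots$ be the scores in decreasing order, and let $T^{\rm deep}$ be the maximum of $T^+(u,v)$ over distinct deep vertices. Put $\gamma_n=\log\Delta=o(\log n)$ in type I and $\gamma_n=1$ in type II.

**Proposition 4.6 (Reduction to deep vertices).** ***Whp**,*
$$T^{\rm deep}\le\mathrm{Diam}_n\le\max\Big\{T^{\rm deep},\ (\sigma_{(1)}\vee x_*)+x_*+\alpha^{-1}\log(n\log n)+C\gamma_n\Big\}.$$

**Proof.** **Whp** no two deep vertices overlap. They lie in the giant by Lemma 4.3, and $T^+(u,v)$ is the distance between the farthest points of their short branches. This gives the lower bound.

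For the upper bound, (4.9) shows that every site satisfies
$$\hat R_u+\rho_u\le\sigma_u+C\gamma_n.\tag{4.11}$$
We first prove that **whp**
$$\hat R_u+\rho_u\le x_*+C\qquad\text{for every cyclic }u\text{ in the giant}.\tag{4.12}$$
By Lemma 4.1(b), we may assume that no exploration of $O(\Delta N)$ steps considered below has two collisions.

*Cyclic vertices, type II.* Here $\hat R_u=0$. The region has just one cycle, so all but at most two half-edges of $u$ start disjoint long branches. If (4.12) fails, then each of these has $\hat B+U>x_*$, by (4.9). Revealing them first bounds the probability by $C\Delta^2\tilde q^{\,d-2}n^{-1+3\varepsilon}$. This is $o(1/n)$, because $\tilde q^{\,d-2}\le Cn^{-4/15}$.

*Cyclic vertices, type I.* Choose $x_1$ with $G(x_1)\asymp n^{-1/10}$. Lemma 3.2 gives $Q(2x_1)\ge cn^{-2/9}$, so $2x_1\le x_*$. The probability that $u$ is cyclic and $\hat R_u>x_1$ is at most $C\Delta r(x_1)n^{-1+3\varepsilon}=o(1/n)$.

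To bound $\rho_u$, explore from all half-edges of $u$ together, in order of their labels, for $N-1$ steps. If $x_1<\rho_u<\infty$, then between $1$ and $\Delta N$ half-edges remain active, all with labels above $x_1+\alpha^{-1}\log N$. In a tree, such an outcome implies $0<W\le C\Delta e^{-\alpha x_1}$ with conditional probability at least $c$. Its probability is therefore at most
$$\pi':=Cq(x_1-C\log\Delta)\le n^{-0.09+o(1)}.$$

If the $N-1$ steps contain no collision, a cyclic $u$ still needs one. This case has probability at most $C\pi'n^{-1+3\varepsilon}$.

If they contain one collision, specify its step and its partner, in at most $\Delta N^2$ ways. Run the corresponding exploration on a tree, discarding those two half-edges unseen. Independently of the rest, both lead to leaves with probability $\mathbb P(D^\star=0)^2>0$. So this modified exploration has the above outcome with probability at most $C\pi'$. By Lemma 4.1(a), this case has probability at most $C\Delta N^2\pi'/n$. Both bounds are $o(1/n)$, which proves (4.12).

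*Anchors.* Call $u$ an *anchor* if it is a site or is cyclic. Every vertex $w$ of the giant is an anchor or lies in a short branch of one. Indeed, if $w$ is not an anchor, it has exactly one long branch, and we move one edge along it. The part left behind is a pendant tree with at most $\Delta N$ edges. It therefore has at most $N$ edges, and is a short branch of the new vertex. These trees grow strictly, so repeating the move leads to an anchor.

If $w,w'$ are assigned distinct anchors $u,u'$, then $T(w,w')\le T^+(u,u')$. If both anchors are deep, this is at most $T^{\rm deep}$. Otherwise Lemma 4.3, (4.11) and (4.12) give the second term of the maximum.

Distinct vertices can share an anchor $u$ only in type I. **Whp** no vertex has two short branches of height above $x_*$, since $n\Delta^2r(x_*)^2\to0$. Considering the vertex at which the paths from $u$ to $w$ and $w'$ separate gives $T(w,w')\le\hat R_u+x_*$. As $\rho_u\ge-\alpha^{-1}\log N$, (4.11) and (4.12) apply again. ∎

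## 5 Proof of the main results

**Proof of Theorem 2.1.** Fix $\delta>0$. By (3.3) and Lemma 3.2(c), $\mathbb P(\hat Y>x)\asymp Q(x)$ whenever either side exceeds $n^{-2}$. For a large constant $K$ we can therefore choose $b_n$ with $K\le n\mathbb P(\hat Y>b_n)\le CK$. Moreover,
$$n\mathbb P(\hat Y>b_n-i)\le CKe^{Ci}\quad(i\ge0),\qquad b_n-x_*\ge c\log n .$$
The last inequality holds because $\mathbb P(\hat Y>x_*-C)\ge cn^{-4/5}$.

Let $y$ be a large integer. Let $T^{\rm top}$ be the maximum of $T^+$ over pairs of sites with $\hat Y>b_n-y$, and let $\hat Y_{(1)}$ be the largest value of $\hat Y$. Choose first $K$ and then $y$ large. By Proposition 4.5, (4.2) and (4.7), with probability at least $1-\delta$ there are two or more sites with $\hat Y>b_n$, and every pair of them has $\Gamma_{uv}\ge-y/4$. On this event,
$$T^{\rm top}\ge\hat Y_{(1)}+b_n+\alpha^{-1}\log(n/\kappa)-y/4.\tag{5.1}$$

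Consider a separated pair with $\hat Y_u\ge\hat Y_v\in(b_n-i-1,b_n-i]$, where $i\ge y$. Its value $T^+$ can exceed the right side of (5.1) only if $\Gamma_{uv}>i/2$. By (4.2) and (4.7), the expected number of such pairs is at most
$$\sum_{i\ge y}CK^2e^{Ci}e^{-ce^{\alpha i/2}}+o(1),$$
which is less than $\delta$ for large $y$.

By (4.10) and $b_n-x_*\ge c\log n$, the second term in Proposition 4.6 is also below the right side of (5.1). Thus $\mathrm{Diam}_n=T^{\rm top}$ with probability at least $1-2\delta-o(1)$.

The same computation shows that, in the independent model, $T^{\rm top}$ is the maximum over all pairs with probability at least $1-2\delta-o(1)$. By (3.3), that maximum is **whp** within $2n^{-\varepsilon/4}$ of $\Xi_n$. In this model $T^{\rm top}$ involves a bounded expected number of pairs, each with a bounded conditional density. So a shift by $o(1)$ changes its distribution function by $o(1)$.

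Proposition 4.5 compares $T^{\rm top}$ in the two models. Letting $\delta\downarrow0$ completes the proof. ∎

**Proof of Theorem 2.2.** Put $f(j)=\alpha^{-1}\log\log j$. For $K\ge4$ a power of two, let $\Phi_K$ be the maximum of $x(j)+f(j)$ over the powers of two $j\in[K,J]$, and set
$$\Theta_K=\sigma_{(1)}+\max\{\sigma_{(2)},\Phi_K\}.$$
By Proposition 4.5, we can couple $G_n$ with the independent model so that $(\sigma_{(1)},\sigma_{(2)})$ agree **whp**.

Fix $\delta>0$. We show that there are $K$ and $C$ such that each of the following holds with probability at least $1-O(\delta)$ for large $n$:

- $\mathrm{Diam}_n-\alpha^{-1}\log n$ is within $C$ of $\Theta_K$;
- $Y_{(1)}+\max_{j\ge2}(Y_{(j)}+f(j))$ is within $C$ of $\Theta_K$.

This proves the theorem. We take $K$ so large that $\sigma_{(2)}>x(K)$ with probability at least $1-\delta$.

*The independent model.* By Chebyshev's inequality, with probability $1-O(1/K)$,
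$$\sigma_{(2j)}\le x(j)<\sigma_{(j/2)}\qquad\text{for all powers of two }j\in[K,J].$$
By (3.3) and (4.10), $|Y_{(j)}-\sigma_{(j)}|\le C$ for $j\le J/2$. The terms with $j>J/2$ exceed the term $j=J/2$ by at most $f(n)-f(J/2)=O(1)$. Since $f(4j)-f(j)$ is bounded, the second assertion follows.

*Upper bound in the graph.* The second term in Proposition 4.6 is at most $\alpha^{-1}\log n+\sigma_{(1)}+x(J)+f(J)+C$.

Next consider deep pairs with $\sigma_u\ge\sigma_v\in(x(2j),x(j)]$, where $j\ge K$ is a power of two. There are $O(j^2)$ of these on average. By (4.7), each has $\Gamma_{uv}>f(j)+C$ with probability $O(j^{-3})$. So with probability $1-O(1/K)$, all of them satisfy
$$T(u,v)\le\alpha^{-1}\log n+\sigma_{(1)}+\Phi_K+C.$$

There remain $O(K^2)$ pairs, on average, with both scores above $x(K)$. With probability at least $1-\delta$ they all have $|\Gamma_{uv}|\le C$. This proves the upper bound. By (4.10) it also gives
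$$\mathrm{Diam}_n\ge\alpha^{-1}\log n+\sigma_{(1)}+\sigma_{(2)}-C.\tag{5.2}$$

*Lower bound in the graph.* Let $j$ attain $\Phi_K$, and let $K'$ be a large constant. If $j\le K'$, then $\Phi_K\le\sigma_{(2)}+f(K')$, and (5.2) suffices. Otherwise put $l=\min\{j,n^{\varepsilon/5}\}$, so that $x(l)+f(l)\ge\Phi_K-C$.

For $u$ with $\sigma_u>x(K)$, let $X_u$ count the vertices $v$ that do not overlap $u$ and satisfy
$$\sigma_v>x(l),\qquad T(u,v)>\hat Y_u+\hat Y_v+\alpha^{-1}\log(c_1n\log l).$$
The quantity $\Lambda$ of Proposition 4.2 for this threshold is a function $\Lambda(H_u,H_v)$ of the two histories. By (3.1), it is at most $\frac14\log l$ if $c_1$ is small. With $H'$ an independent tree history, put
$$a_u=n\,\mathbb E\big[e^{-\Lambda(H_u,H')};\ \sigma(H')>x(l)\ \big|\ H_u\big]\ \ge\ l^{3/4}.$$

We compute the first two moments of $X_u$ from (4.2) and Proposition 4.2(b), applied to two and to three sources. Pairs $v,v'$ that overlap each other contribute $o(1)$, by Lemma 4.4. The result is
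$$\mathbb E\sum_{u:\,\sigma_u>x(K)}\Big(\frac{X_u}{a_u}-1\Big)^2\le2Kl^{-3/4}+O\big(Kl^{1/2}n^{-\varepsilon/5}\big)+o(1).$$
For large $K'$ the right side is less than $\delta$. So with probability at least $1-2\delta$, the vertex of highest score has $X_u\ge1$. By (4.10), this gives $\mathrm{Diam}_n\ge\alpha^{-1}\log n+\sigma_{(1)}+\Phi_K-C$. ∎

**Proof of Corollary 2.3.** In case (i), the Cramér–Lundberg estimate [9] gives $G(x)\asymp e^{-\theta x}$ for $x\ge0$. Let $\bar r=r/\eta$. Write the offspring generating function of a finite branch, evaluated at $1-z$, as $1-\nu_*z+\psi(z)$. Here $\psi$ is increasing and $0\le\psi(z)\le Cz^2$. For $x\ge0$,
$$\bar r(x)=\bar F(x)-\int_{[0,x]}\psi(\bar r(x-s))\,dF(s)+\nu_*\int_{[0,x]}\bar r(x-s)\,dF(s).$$
After multiplication by $e^{\theta x}$, this is a proper renewal equation with finite mean. Its first two terms are directly Riemann integrable, because $\bar r(x)\le Ce^{-\theta x}$. If $\mathbb T=\mathbb R$, the key renewal theorem gives $e^{\theta x}\bar r(x)\to C_r$, and $C_r>0$ since $r\ge cG$.

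Let $M$ be the number of finite branches at the root, and let $\mathcal I$ be the event that at least two are infinite. Since $q(x)\le Ce^{-0.9\theta x}$, we have $\mathbb E[DW^{-\theta/\alpha};\mathcal I]<\infty$. Conditioning on $M$ and on the infinite branches, dominated convergence yields
$$e^{\theta x}Q(x)\to C_r\,\mathbb E[MW^{-\theta/\alpha};\mathcal I]\in(0,\infty).$$
If $\mathbb T\ne\mathbb R$, the same domination and $Q\ge cG$ give $Q(x)\asymp e^{-\theta x}$.

In case (ii), put $\theta'=\theta/d$. Taking $\rho$ small in (3.5) gives $q(x)\le Ce^{-0.9\theta'x}$. As $B'$ is at most the minimum of two copies of $B$, we get $\mathbb Ee^{\theta'B'}<\infty$. So $q(x)=\mathbb E\bar F(x-B')\sim c'e^{-\theta'x}$. Equivalently, $\mathbb P(Z<z)\sim c'z^{\theta'/\alpha}$ as $z\downarrow0$. By Karamata's Tauberian theorem [9], a sum of $d$ copies of $Z$ is less than $z$ with probability asymptotic to $c''z^{\theta/\alpha}$. Larger degrees contribute $O(q(x)^{d+1})$ to $Q(x)$. Hence $Q(x)\sim C_*e^{-\theta x}$.

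When $Q(x)\sim C_*e^{-\theta x}$, the points $Y_i-\theta^{-1}\log(C_*n)$ converge to $(y_i)$. The estimate following (5.1) shows that the maximum over pairs is attained among a tight number of the largest points, both for finite $n$ and in the limit. Theorem 2.1 now gives the limit law. When only $Q(x)\asymp e^{-\theta x}$ is known, the same estimate gives tightness. ∎

**Proof of Corollary 2.4.** Put $a=b-\alpha^{-1}\log(d-1)$. Since $1=\nu\mathbb Ee^{-\alpha\xi}\ge(d-1)e^{-\alpha b}$, we have $a\ge0$. If $a=0$, then degrees and weights are constant, $Y$ is constant, and Theorem 2.2 gives the claim. Assume that $a>0$.

Generation $k$ of a branch contains at least $(d-1)^k$ half-edges, with labels at most $kb$. A sum of $l$ independent copies of $Z$ is less than $l/2$ with probability at most $e^{-cl}$. Hence $q(ka+C)\le\exp(-c(d-1)^k)$.

Conversely, require that for $i=1,\dots,k$ all edges of generation $i$ have weight above $b-2^{i-k-1}$ and end in vertices of degree $d$. This has probability at least
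$$\exp\Big(-C\sum_{i\le k}(d-1)^i(k-i+1)\Big)\ge\exp(-C(d-1)^k).$$
On this event, Markov's inequality gives $B>ka-C$ with conditional probability at least $1/2$.

By Lemma 3.2(b), it follows that $-\log Q(x)\asymp(d-1)^{x/a}$ for large $x$. So **whp**, uniformly in $j\le\sqrt n$,
$$Y_{(j)}=\frac a{\log(d-1)}\log\log n+O(1).$$
In Theorem 2.2 the maximum is therefore attained, up to $O(1)$, at $j=\lfloor\sqrt n\rfloor$. The coefficient of $\log\log n$ is $2a/\log(d-1)+1/\alpha=2b/\log(d-1)-1/\alpha$. ∎

## References

[1] H. Amini and M. Lelarge. The diameter of weighted random graphs. *Ann. Appl. Probab.* 25:1686–1727, 2015.

[2] K. B. Athreya and P. E. Ney. *Branching Processes*. Dover, 2004.

[3] S. Bhamidi and R. van der Hofstad. Diameter of the stochastic mean-field model of distance. *Combin. Probab. Comput.* 26:797–825, 2017.

[4] S. Bhamidi, R. van der Hofstad and G. Hooghiemstra. First passage percolation on random graphs with finite mean degrees. *Ann. Appl. Probab.* 20:1907–1965, 2010.

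[5] S. Bhamidi, R. van der Hofstad and G. Hooghiemstra. First passage percolation on the Erdős–Rényi random graph. *Combin. Probab. Comput.* 20:683–707, 2011.

[6] S. Bhamidi, R. van der Hofstad and G. Hooghiemstra. Universality for first passage percolation on sparse random graphs. *Ann. Probab.* 45:2568–2630, 2017.

[7] B. Bollobás and W. Fernandez de la Vega. The diameter of random regular graphs. *Combinatorica* 2:125–134, 1982.

[8] J. Ding, J. H. Kim, E. Lubetzky and Y. Peres. Diameters in supercritical random graphs via first passage percolation. *Combin. Probab. Comput.* 19:729–751, 2010.

[9] W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II. Wiley, second edition, 1971.

[10] D. Fernholz and V. Ramachandran. The diameter of sparse random graphs. *Random Structures Algorithms* 31:482–516, 2007.

[11] S. Janson. One, two and three times $\log n/n$ for paths in a complete graph with random weights. *Combin. Probab. Comput.* 8:347–361, 1999.

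[12] S. Janson and M. J. Luczak. A new approach to the giant component problem. *Random Structures Algorithms* 34:197–216, 2009.

[13] Q. Liu. On generalized multiplicative cascades. *Stochastic Process. Appl.* 86:263–286, 2000.

[14] T. Mountford and J. Saliba. Flooding and diameter in general weighted random graphs. *J. Appl. Probab.* 57:956–980, 2020.

[15] O. Riordan and N. Wormald. The diameter of sparse random graphs. *Combin. Probab. Comput.* 19:835–926, 2010.
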